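\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\CT}{CT}

\begin{document}
\title[]{Isotropic positive definite functions on compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isotropic positive definite functions on $\RR^d$ with support in $[0,\pi]$ are known to remain positive definite on the sphere $\Sph^d$ when $d$ is odd. We extend this theorem to symmetric spaces of higher rank, with $\pi$ replaced by the injectivity radius. It holds on every compact connected non-abelian Lie group, on $SU(6)/Sp(3)$, on $E_6/F_4$, and on products of these spaces and odd-dimensional spheres. On these spaces every spherical coefficient is an average of the Euclidean Fourier transform over an interval of bounded length. Conversely, the theorem fails, even for arbitrarily small supports, if some restricted root has odd multiplicity. This decides the question for all compact symmetric spaces without a local factor $SU(2n)/Sp(n)$, $n\ge4$. That family remains open.
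\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a metric space and let $g:[0,\infty)\to\RR$ be continuous. We call $g$ isotropic positive semi-definite on $M$ if
$$\sum_{i,j=1}^N c_ic_j\,g\bigl(\dist(x_i,x_j)\bigr)\ge0$$
for all distinct points $x_1,\dots,x_N\in M$ and all $\mathbf c\in\RR^N$. We call it isotropic positive definite if the inequality is strict for $\mathbf c\ne0$. Functions of this kind with compact support give sparse interpolation and covariance matrices, and on $\RR^d$ many of them are available \cite{Wen}. By Bochner's theorem, a compactly supported $g$ is positive semi-definite on $\RR^d$ exactly when
$$\wh g_d(\xi):=\int_{\RR^d}g(|x|)e^{-i\xi x_1}\,dx\ge0,\qquad \xi\ge0,$$
and it is then positive definite unless $g\equiv0$.

On the unit sphere $\Sph^d$ the corresponding criterion is the nonnegativity of the Gegenbauer coefficients \cite{Sch}. Gneiting \cite{Gn} showed that a function supported in $[0,\pi]$ which is positive semi-definite on $\RR^3$ is also positive semi-definite on $\Sph^3$. The main theorem of Feng and Ge \cite[Theorem 1.2]{FG} states that, under the same support condition, $\Sph^d$ inherits positive definiteness from $\RR^d$ for every odd $d\ge3$; see also Nie and Ma \cite{NM}. Lu and Ma \cite{LM} treated odd-dimensional real projective spaces. Lu \cite{Lu} obtained strict positive definiteness on both families, and proved the conjecture of Beatson, zu Castell and Xu \cite{BCX} on truncated powers in all dimensions. Recently Ge \cite{Ge} and Huang and Zhang \cite{HZ} showed that the inheritance fails on every even-dimensional sphere.

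All these results concern symmetric spaces of rank one, and they suggest the following problem. From now on $M$ is a compact connected Riemannian symmetric space of dimension $d$, with its geodesic distance, and $\iota(M)$ is its injectivity radius. Thus $\iota(\Sph^d)=\pi$.

\begin{prob}\label{prob}
Say that $M$ has the \emph{inheritance property} if every continuous function supported in $[0,\iota(M)]$ which is isotropic positive semi-definite on $\RR^d$ is isotropic positive semi-definite on $M$. Which spaces $M$ have this property?
\end{prob}

Let $\varphi_\mu$ be the spherical function of $M$ with highest weight $\mu$, normalized by $\varphi_\mu(o)=1$ at the base point $o$. Let $\rho$ be the half sum of the positive restricted roots, counted with multiplicity. The role of the Gegenbauer coefficients is played by
$$a_\mu(g):=\int_M g\bigl(\dist(o,y)\bigr)\varphi_\mu(y)\,dy,$$
where $dy$ is the Riemannian volume. Our main result is the following.

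\begin{thm}\label{main}
Suppose that $M$ is not flat, and that each non-flat irreducible factor of its universal cover is, up to scaling, an odd-dimensional sphere, a compact simple Lie group, $SU(6)/Sp(3)$, or $E_6/F_4$.
\begin{enumerate}[\rm(i)]
\item For every $\mu$ there is an absolutely continuous probability measure $\sigma_\mu$ on the interval $[\,|\mu|^2,|\mu+2\rho|^2\,]$ such that
\begin{equation}\label{average}
a_\mu(g)=\int\wh g_d(\sqrt v)\,d\sigma_\mu(v)
\end{equation}
for every continuous $g$ supported in $[0,\iota(M)]$.
\item If such a function $g\not\equiv0$ is isotropic positive semi-definite on $\RR^d$, then it is isotropic positive definite on $M$.
\end{enumerate}
\end{thm}

\begin{rem}
For $M=\Sph^d$ with $d\ge3$ odd, part (ii) is the theorem of \cite{FG}. Theorem \ref{main} also covers every compact connected non-abelian Lie group with a bi-invariant metric. The spaces $SU(3)$, $SU(6)/Sp(3)$ and $E_6/F_4$ have dimensions $8$, $14$ and $26$, so an even dimension is no obstruction in higher rank.
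\end{rem}

\begin{rem}
The radius $\iota(M)$ cannot be enlarged. For $R>\iota(M)$, take a Wendland function $g$ \cite{Wen} which is positive definite and $C^2$ on $\RR^d$, has support $[0,R]$, and satisfies $g'<0$ on $(0,R)$. A positive semi-definite kernel which is $C^2$ near the diagonal is $C^1$ everywhere. But some point at distance $\iota(M)$ from $o$ is joined to $o$ by two minimizing geodesics, and $g(\dist(o,\cdot))$ is not differentiable there.
\end{rem}

\begin{rem}
The proof in \cite{FG} combines a doubling formula for Gegenbauer polynomials with Bessel asymptotics. We instead test against Gaussians and obtain exact formulas in terms of divided differences. For spheres this uses only a finite cosine expansion of the kind found in \cite{LM}. For groups it is a short consequence of Weyl's formulas, closely related to the wrapping map of Dooley and Wildberger \cite{DW}. The main difficulty lies in the spaces $SU(6)/Sp(3)$ and $E_6/F_4$.
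\end{rem}

\begin{cor}\label{cor}
Let $M$ be as in Theorem \ref{main}.
\begin{enumerate}[\rm(i)]
\item If $0<\theta\le\iota(M)$ and $\delta\ge\frac{d+1}2$, then $(\theta-t)_+^\delta$ is isotropic positive definite on $M$.
\item Let $g$ be continuous and supported in $[0,\iota(M)]$, with $\wh g_d(\xi)\asymp(1+\xi^2)^{-\tau}$. Then $a_\mu(g)\asymp(1+|\mu|^2)^{-\tau}$, and the reproducing kernel Hilbert space of $g(\dist(x,y))$ is the Sobolev space $H^\tau(M)$, with an equivalent norm.
\end{enumerate}
\end{cor}

In the spaces of Theorem \ref{main}, every restricted root has even multiplicity. This condition is necessary. For spheres, the next statement is due to \cite{Ge} and \cite{HZ}.

\begin{thm}\label{converse}
Suppose that some restricted root of $M$ has odd multiplicity, and let $0<\varepsilon\le\iota(M)$. Then there is a function $g$ supported in $[0,\varepsilon]$, with $g(|\cdot|)\in C^\infty(\RR^d)$, which is isotropic positive definite on $\RR^d$ but not isotropic positive semi-definite on $M$.
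\end{thm}

The simply connected irreducible compact symmetric spaces with only even multiplicities are the odd-dimensional spheres, the compact simple Lie groups, $SU(2n)/Sp(n)$ with $n\ge3$, and $E_6/F_4$; see \cite[Chapter X]{He1}. Flat tori have the inheritance property, since there $a_\mu(g)=\wh g_d(|\mu|)$. Hence Theorems \ref{main} and \ref{converse} give the following answer to Problem \ref{prob}.

\begin{thm}\label{class}
Suppose that the universal cover of $M$ has no factor $SU(2n)/Sp(n)$ with $n\ge4$. Then $M$ has the inheritance property if and only if all its restricted roots have even multiplicity.
\end{thm}

The hypothesis is automatic if $M$ has rank at most $2$ or dimension at most $26$. We expect it to be superfluous, but we have not proved the inheritance property for $SU(2n)/Sp(n)$, $n\ge4$; see Remark \ref{open}.

The rest of the paper is arranged as follows. In Section \ref{prelim} we show that the inheritance property is equivalent to the complete monotonicity of certain Gaussian integrals. Theorem \ref{main} is proved in three steps in Section \ref{proofmain}, and Corollary \ref{cor} and Theorem \ref{converse} are proved in Section \ref{proofconv}. Section \ref{A2} establishes the positivity result for the root system $A_2$ which is needed for $SU(6)/Sp(3)$ and $E_6/F_4$. The facts on Jack polynomials used there are stated in Appendix \ref{app}.

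\section{Preliminaries and Lemmas}\label{prelim}

We first fix notation and recall standard facts from \cite{He1,He2,Ta}. Write $M=U/K$, where $U$ is the identity component of the isometry group. Let $\fp=T_oM\cong\RR^d$, and let $\fa\subset\fp$ be a maximal abelian subspace, of dimension $r$, identified with its dual. Let $\Sigma^+$ be the set of positive restricted roots, $m_\alpha$ their multiplicities, and $W$ the Weyl group. Then
$$d=r+\sum_{\alpha\in\Sigma^+}m_\alpha,\qquad 2\rho=\sum_{\alpha\in\Sigma^+}m_\alpha\alpha .$$
The Jacobian $J$ of $\Exp:\fp\to M$ is the determinant of $\sinh(\operatorname{ad}X)/\operatorname{ad}X$ on $\fp$. It is $K$-invariant, and the roots are normalized so that
\begin{equation}\label{jac}
J(x)=\prod_{\alpha\in\Sigma^+}\Bigl(\frac{\sin\alpha(x)}{\alpha(x)}\Bigr)^{m_\alpha},\qquad x\in\fa .
\end{equation}

The space $L^2(M)$ is the orthogonal sum of pairwise inequivalent irreducible representations $V_\mu$. Here $\mu$ runs over the set $\Lambda^+$ of dominant elements of a lattice $\Lambda\subset\fa$ of full rank, which contains $2\alpha$ for every root $\alpha$. The function $\varphi_\mu(\Exp x)$, $x\in\fa$, is a $W$-invariant trigonometric polynomial. Its frequencies lie in $\Lambda\cap\conv(W\mu)$, and the frequency $\mu$ does occur. The following version of Schoenberg's criterion is classical.

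\begin{lem}\label{bochner}
A continuous function $g$ is isotropic positive semi-definite on $M$ if and only if $a_\mu(g)\ge0$ for all $\mu\in\Lambda^+$. If $a_\mu(g)>0$ for all $\mu$, then $g$ is isotropic positive definite on $M$.
\end{lem}

\begin{proof}
The integral operator with kernel $g(\dist(x,y))$ commutes with $U$, so it acts on $V_\mu$ by a scalar. Applying it to $\varphi_\mu$ and evaluating at $o$ shows that this scalar is $a_\mu(g)$. This gives the first assertion. Suppose that all $a_\mu(g)>0$ and that $\sum c_ic_jg(\dist(x_i,x_j))=0$. By Mercer's theorem, $\sum c_if(x_i)=0$ for every $f$ in every $V_\mu$. These functions span a dense subspace of $C(M)$, so $\mathbf c=0$.
\end{proof}

Put $\Theta_\mu(X):=J(X)\varphi_\mu(\Exp X)$. This function is bounded on $\fp$. Since $\varphi_\mu$ is a matrix coefficient of a finite-dimensional representation, $\Theta_\mu$ extends to an entire function of exponential type on the complexification of $\fp$. If $g$ is supported in $[0,\iota(M)]$, normal coordinates give
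\begin{equation}\label{normal}
a_\mu(g)=\int_\fp g(|X|)\,\Theta_\mu(X)\,dX .
\end{equation}
Let $\Delta$ be the Euclidean Laplacian on $\fp$, and define
\begin{equation}\label{G}
G_\mu(s):=(2\pi)^{-d/2}\int_\fp\Theta_\mu(\sqrt{2s}\,X)\,e^{-|X|^2/2}\,dX=\sum_{j=0}^\infty\frac{s^j}{j!}\,\Delta^j\Theta_\mu(0).
\end{equation}
This is an entire function of $s$, with $G_\mu(0)=1$. For $s>0$,
\begin{equation}\label{G2}
G_\mu(s)=(4\pi s)^{-d/2}\int_\fp e^{-|X|^2/4s}\,\Theta_\mu(X)\,dX .
\end{equation}
Recall that a function on $(0,\infty)$ is completely monotone if and only if it is the Laplace transform of a positive measure on $[0,\infty)$. For $G_\mu$ this means that
\begin{equation}\label{CM}
G_\mu(s)=\int_{[0,\infty)} e^{-sv}\,d\sigma_\mu(v),\qquad s>0,
\end{equation}
with a probability measure $\sigma_\mu$.

By the next lemma and Lemma \ref{bochner}, $M$ has the inheritance property if and only if every $G_\mu$ is completely monotone. The pairing \eqref{normal} and the use of polynomials in $\Delta$ appear, for spheres, in \cite{Ge,HZ}.

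\begin{lem}\label{criterion}
Let $\mu\in\Lambda^+$ and $0<\varepsilon\le\iota(M)$.
\begin{enumerate}[\rm(i)]
\item If \eqref{CM} holds, then \eqref{average} holds for every continuous $g$ supported in $[0,\iota(M)]$.
\item Suppose that $a_\mu(g)\ge0$ whenever $g$ is supported in $[0,\varepsilon]$, $g(|\cdot|)$ is smooth, and $\wh g_d\ge0$. Then there is a probability measure $\sigma_\mu$ for which \eqref{CM} holds for all real $s$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\theta_\mu(t)$ and $\Omega(t)$ be the means of $\Theta_\mu(X)$ and of $e^{-iX_1}$ over the sphere $|X|=t$. The functions $\theta_\mu(t)$ and $\int\Omega(t\sqrt v)\,d\sigma_\mu(v)$ are bounded and continuous. By \eqref{G2}, \eqref{CM} and the formula for the Fourier transform of a Gaussian, they have the same integral against $e^{-t^2/4s}t^{d-1}\,dt$ for every $s>0$. By uniqueness of the Laplace transform they coincide. Now \eqref{average} follows from \eqref{normal} and Fubini's theorem.

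(ii) Choose a real radial $\psi\in C_c^\infty(\fp)$ with integral $1$ and nonnegative Fourier transform, for instance a convolution square. Put $\psi_t(X)=t^{-d}\psi(X/t)$. Let $P$ be a polynomial which is nonnegative on $[0,\infty)$. For small $t$, the hypothesis applies to the radial function $P(-\Delta)\psi_t$. By \eqref{normal} and integration by parts,
$$0\le\int_\fp\psi_t\;P(-\Delta)\Theta_\mu\,dX\longrightarrow \bigl(P(-\Delta)\Theta_\mu\bigr)(0)\qquad(t\to0).$$
By the solution of the Stieltjes moment problem, the numbers $(-\Delta)^j\Theta_\mu(0)$ are the moments of a positive measure $\sigma_\mu$ on $[0,\infty)$. The series in \eqref{G} gives \eqref{CM} for $s\le0$ by monotone convergence, and then for $s>0$ by dominated convergence.
\end{proof}

Finally, let $F[v_0,\dots,v_m]$ denote the divided difference of a smooth function $F$, with repeated nodes allowed. The Hermite--Genocchi formula \cite{dB} states that
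\begin{equation}\label{HG}
F[v_0,\dots,v_m]=\int_{T_m}F^{(m)}(t_0v_0+\dots+t_mv_m)\,dt_1\cdots dt_m ,
\end{equation}
where $T_m=\{t_j\ge0,\ t_0+\dots+t_m=1\}$. It has the following immediate consequence.

\begin{lem}\label{divided}
Let $F_s(v)=e^{-sv}$ and $v_0,\dots,v_m\ge0$. Then $(-1)^ms^{-m}F_s[v_0,\dots,v_m]$ is a completely monotone function of $s>0$.
\end{lem}

\section{Proof of Theorem \ref{main}}\label{proofmain}

By Lemma \ref{criterion}(i), part (i) of the theorem follows once we prove \eqref{CM} with an absolutely continuous measure $\sigma_\mu$ supported in $[\,|\mu|^2,|\mu+2\rho|^2\,]$.

\subsection{Step 1: Reduction}
The splitting of the universal cover into a Euclidean factor and irreducible factors $M_1,\dots,M_n$, $n\ge1$, gives an orthogonal decomposition $\fp=\fp_0\oplus\fp_1\oplus\dots\oplus\fp_n$. The Lie algebra of $U$, the weight $\mu$ and the vector $\rho$ split accordingly, and $V_\mu$ is a tensor product. Hence
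$$\Theta_\mu(X)=e^{i\langle\mu_0,X_0\rangle}\prod_{j=1}^n\Theta_{\mu_j}(X_j),\qquad G_\mu(s)=e^{-s|\mu_0|^2}\prod_{j=1}^nG_{\mu_j}(s),$$
where $\Theta_{\mu_j}$ and $G_{\mu_j}$ belong to $M_j$. If the required measures $\sigma_{\mu_j}$ exist, their convolution, translated by $|\mu_0|^2$, is the required measure $\sigma_\mu$. So we may assume that $M$ is simply connected and irreducible. We may also rescale its metric, since this only rescales $s$ and $v$.

All multiplicities are even, so $m:=(d-r)/2$ is a positive integer. Write
\begin{equation}\label{coeff}
D(x):=\prod_{\alpha\in\Sigma^+}\sin^{m_\alpha}\alpha(x),\qquad D(x)\,\varphi_\mu(\Exp x)=\sum_{\eta\in\Lambda}c_\eta e^{i\langle\eta,x\rangle},\qquad x\in\fa .
\end{equation}
The integral of a $K$-invariant function over $\fp$ is a positive constant times its integral over $\fa$ against $\prod|\alpha(x)|^{m_\alpha}$. As the $m_\alpha$ are even, this weight cancels the denominator of \eqref{jac}. Thus \eqref{G2} becomes
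\begin{equation}\label{sum}
G_\mu(s)=c'\,s^{-d/2}\int_\fa e^{-|x|^2/4s}D(x)\varphi_\mu(\Exp x)\,dx=c\,s^{-m}\sum_\eta c_\eta e^{-s|\eta|^2},
\end{equation}
with constants $c,c'>0$.

We claim that
\begin{equation}\label{window}
c_\eta\ne0\quad\Longrightarrow\quad|\mu|\le|\eta|\le|\mu+2\rho| .
\end{equation}
The frequencies of $D$ lie in $\conv(W\,2\rho)$, and $|w\mu+2w'\rho|\le|\mu+2\rho|$ for all $w,w'\in W$. This gives the upper bound. For the lower bound we may take $\eta$ dominant, because $c_{w\eta}=c_\eta$. Since $D$ is the radial density of the volume of $M$, the number $c_\eta$ is a multiple of the inner product in $L^2(M)$ of $\varphi_\mu$ with the zonal function $\sum_we^{i\langle w\eta,x\rangle}$. By triangularity, this function is a linear combination of the $\varphi_\nu$ with $\nu\in\conv(W\eta)$. So $c_\eta\neq0$ forces $\mu\in\conv(W\eta)$, and \eqref{window} follows.

\subsection{Step 2: Complete monotonicity}
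Since $G_\mu(0)=1$, it is enough to show that \eqref{sum} is a constant multiple of a completely monotone function. There are three cases.

\subsubsection{Case (i): odd-dimensional spheres}
Let $M=\Sph^{2k+1}$. Then $\fa=\RR$, $m=\rho=k$, and $\mu=n\in\NN_0$. The function $\varphi_n(\Exp t)$ is the normalized Gegenbauer polynomial of degree $n$ in $\cos t$. By \eqref{window} and parity,
$$\sin^{2k}t\;\varphi_n(\Exp t)=\sum_{j=0}^kb_j\cos\bigl((n+2j)t\bigr).$$
Put $v_j=(n+2j)^2$. The left side vanishes to order $2k$ at $t=0$, so $\sum_jb_jv_j^{\,l}=0$ for $0\le l<k$. These conditions determine $(b_j)$ up to a scalar. Hence $\sum_jb_jF(v_j)$ is a fixed multiple of $F[v_0,\dots,v_k]$, and Lemma \ref{divided} applies.

\subsubsection{Case (ii): compact simple Lie groups}
Here all $m_\alpha=2$, so $m=|\Sigma^+|$. The positive roots of the group are the vectors $2\alpha$, their half sum is $\rho$, and $\varphi_\mu$ is the normalized character with highest weight $\mu$. Put $\lambda=\mu+\rho$. By Weyl's character formula, $D(x)\varphi_\mu(\Exp x)$ is a constant multiple of
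$$\sum_{w,w'\in W}\det(ww')\,e^{i\langle w\lambda-w'\rho,\,x\rangle}.$$
So $G_\mu(s)$ is a constant multiple of
$$s^{-m}\sum_{w\in W}\det(w)\,e^{-s|\lambda-w\rho|^2}=e^{-s|\mu|^2}\prod_{\alpha\in\Sigma^+}\frac{1-e^{-4s\langle\lambda,\alpha\rangle}}{s},$$
where the equality is Weyl's denominator formula. Each factor is completely monotone, since $\langle\lambda,\alpha\rangle>0$.

\subsubsection{Case (iii): $SU(6)/Sp(3)$ and $E_6/F_4$}
The restricted root system is $A_2$, with multiplicity $2k$, where $k=2$ and $k=4$ respectively. Thus $m=3k$. We apply Theorem \ref{thmA2} below to $F(v)=e^{-2sv}$. It expresses \eqref{sum} as a positive combination of functions $(-1)^ms^{-m}F_{2s}[v_0,\dots,v_m]$ with nonnegative nodes. These are completely monotone by Lemma \ref{divided}.

\subsection{Step 3: The measure $\sigma_\mu$ and strict positivity}
By Step 2, \eqref{CM} holds for each irreducible factor. By \eqref{sum}, $G_\mu$ is also the Laplace transform of
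$$S_\mu(v)=\frac c{(m-1)!}\sum_\eta c_\eta\,(v-|\eta|^2)_+^{m-1}.$$
Hence $d\sigma_\mu=S_\mu(v)\,dv$. By \eqref{window}, $S_\mu$ vanishes for $v<|\mu|^2$ and is a polynomial for $v>|\mu+2\rho|^2$. That polynomial is zero because $\sigma_\mu$ is finite. Together with Step 1, this proves part (i).

Now let $M$ be any space in the theorem, and let $g\not\equiv0$ be supported in $[0,\iota(M)]$ and positive semi-definite on $\RR^d$. Then $\wh g_d\ge0$. Moreover $\wh g_d$ is the restriction of a nonzero entire function, so its zeros are isolated. Since $\sigma_\mu$ is absolutely continuous, \eqref{average} gives $a_\mu(g)>0$ for every $\mu$. Part (ii) follows from Lemma \ref{bochner}. \qed

\section{Proof of Corollary \ref{cor} and Theorem \ref{converse}}\label{proofconv}

\begin{proof}[Proof of Corollary \ref{cor}]
For $\delta\ge\frac{d+1}2$, the function $(\theta-t)_+^\delta$ is positive semi-definite on $\RR^d$ \cite{Ga}. So (i) follows from Theorem \ref{main}(ii). In \eqref{average} we have $|\mu|\le\sqrt v\le|\mu|+2|\rho|$, which gives the estimate in (ii). The squared norm of $f=\sum f_\mu$, $f_\mu\in V_\mu$, in the reproducing kernel Hilbert space is $\sum\|f_\mu\|_2^2/a_\mu(g)$. The Laplace--Beltrami operator acts on $V_\mu$ by $-\langle\mu,\mu+2\rho\rangle$, so this norm is equivalent to that of $H^\tau(M)$.
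\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Suppose that there is no such $g$. By Lemmas \ref{bochner} and \ref{criterion}(ii), formula \eqref{CM} holds for all $\mu\in\Lambda^+$ and all real $s$. We shall reach a contradiction by letting $\mu\to\infty$ along a ray.

Let $\beta$ be a longest element among the positive roots of odd multiplicity. Then $m_\beta+m_{2\beta}$ is odd, where $m_{2\beta}=0$ if $2\beta$ is not a root. The conditions
\begin{equation}\label{generic}
\alpha(\omega)>0\ \ (\alpha\in\Sigma^+),\qquad \alpha(\omega)/\beta(\omega)\notin\ZZ\ \ (\alpha\in\Sigma^+\setminus\RR\beta)
\end{equation}
define a nonempty open cone in $\fa$, which must meet $\Lambda$. So there is a unit vector $\omega$ satisfying \eqref{generic} such that $N\omega\in\Lambda^+$ for a sequence of real numbers $N\to\infty$. We claim that along this sequence, for every $\tau>0$,
\begin{equation}\label{limit}
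e^{-N\tau/2}\,G_{N\omega}\Bigl(-\frac\tau{2N}\Bigr)\longrightarrow E(\tau):=\prod_{\alpha\in\Sigma^+}\Bigl(\frac{e^{2\tau\alpha(\omega)}-1}{2\tau\alpha(\omega)}\Bigr)^{m_\alpha/2}.
\end{equation}

Let $M^*$ be the simply connected nonpositively curved symmetric space dual to $M$, including the Euclidean factor. Its exponential map $\Exp^*:\fp\to M^*$ is a diffeomorphism with Jacobian $J(-iX)$. Let
$$b(y)=\lim_{T\to\infty}\bigl(\dist(y,\Exp^*(-T\omega))-T\bigr),\qquad y\in M^*.$$
This Busemann function is the $\omega$-component of the Iwasawa projection. It is smooth, with $|\nabla b|=1$ and $b(\Exp^*t\omega)=t$. Harish-Chandra's integral formula \cite[Chapters IV and V]{He2} expresses the analytic continuation of $\varphi_{N\omega}$ as
$$\varphi_{N\omega}(\Exp(-iX))=\int_{K_0}e^{Nb(\Exp^*kX)}\,dk,$$
where $K_0$ is the identity component of $K$, with its Haar probability measure. Substituting this in \eqref{G}, we obtain
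$$G_{N\omega}\Bigl(-\frac\tau{2N}\Bigr)=\Bigl(\frac N{2\pi\tau}\Bigr)^{d/2}\int_{M^*}e^{-N\Phi(y)}\,dy,\qquad\Phi(y):=\frac{\dist(o,y)^2}{2\tau}-b(y).$$
We have $b(y)\le\dist(o,y)$, with equality only on the ray $\Exp^*t\omega$, $t\ge0$. Hence $\Phi\ge-\tau/2$, with equality only at $y_0=\Exp^*\tau\omega$. Moreover $\Phi$ grows quadratically, while the volume of balls grows at most exponentially.

Along the geodesic $\Exp^*t\omega$ the curvature operator is parallel, with eigenvalue $0$ of multiplicity $r$ and eigenvalues $-\alpha(\omega)^2$ of multiplicities $m_\alpha$. On the corresponding eigenspaces at $y_0$, the Hessian of $\frac12\dist(o,\cdot)^2$ equals $1$ and $\tau\alpha(\omega)\coth\tau\alpha(\omega)$, and the Hessian of $b$ equals $0$ and $\alpha(\omega)$. So the Hessian of $\tau\Phi$ at $y_0$ has the eigenvalues $1$ and
$$\tau\alpha(\omega)\bigl(\coth\tau\alpha(\omega)-1\bigr)=\frac{2\tau\alpha(\omega)}{e^{2\tau\alpha(\omega)}-1}>0 .$$
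Laplace's method now gives \eqref{limit}.

By \eqref{CM}, the left side of \eqref{limit} equals $\int e^{\tau(v-N^2)/2N}\,d\sigma_{N\omega}(v)$. Passing to the limit, we get $\sum c_ic_jE(\tau_i+\tau_j)\ge0$ for all real $c_i$ and all $\tau_i>0$. By the theorem of Bernstein and Widder on exponentially convex functions \cite[Chapter VI, \S21]{Wi}, there is a positive measure $\nu$ on $\RR$ such that
$$E(\tau)=\int_\RR e^{\tau u}\,d\nu(u),\qquad\tau>0 .$$
The integral over $u>0$ is an entire function of $\tau$. The integral over $u\le0$ is the Laplace transform of a positive measure. If its abscissa of convergence were finite, that real point would be a singularity of the transform \cite[Chapter II, \S5]{Wi}. This is impossible, because $E$ is analytic at every real point. Hence $E$ extends to an entire function.

On the other hand, by \eqref{generic}, the entire function
$$E(\tau)^2=\prod_{\alpha\in\Sigma^+}\Bigl(\frac{e^{2\tau\alpha(\omega)}-1}{2\tau\alpha(\omega)}\Bigr)^{m_\alpha}$$
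has a zero of order $m_\beta+m_{2\beta}$ at $\tau=\pi i/\beta(\omega)$. This order is odd, a contradiction.
\end{proof}

\section{The case of the root system $A_2$}\label{A2}

After rescaling the metric, we take
$$\fa=\{x\in\RR^3:x_1+x_2+x_3=0\},\qquad\Sigma^+=\{\tfrac12(x_i-x_j):i<j\},\qquad m_\alpha=2k .$$
Then $2\rho=(2k,0,-2k)$, and $\Lambda^+$ consists of the $\mu\in\fa$ with $\mu_1-\mu_2,\ \mu_2-\mu_3\in\NN_0$. Put $z_j=e^{ix_j}$, and let $R_\kappa$ be the normalized Jack polynomial of Appendix \ref{app}. Then
\begin{equation}\label{jack}
D(x)=4^{-3k}\prod_{i\ne j}(1-z_i/z_j)^k,\qquad\varphi_\mu(\Exp x)=R_\kappa(z),
\end{equation}
for any $\kappa\in\ZZ^3$ of the form $\mu+(a,a,a)$. Through \eqref{coeff}, these formulas define the coefficients $c_\eta$ for every positive integer $k$. They vanish outside $\Lambda_\mu:=\{\eta\in\fa:\eta-\mu\in\ZZ^3\}$. We write $H(\eta)=\frac12|\eta|^2$.

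\begin{thm}\label{thmA2}
Let $k\in\NN$ and $\mu\in\Lambda^+$. There are finitely many weights $w_j>0$ and nodes $v_{j,0},\dots,v_{j,3k}\ge0$ such that, for every entire function $F$,
\begin{equation}\label{A2formula}
\sum_\eta c_\eta F\bigl(H(\eta)\bigr)=(-1)^{3k}\sum_jw_j\,F[v_{j,0},\dots,v_{j,3k}].
\end{equation}
\end{thm}

In the proof we realize the numbers $H(\eta)$ as eigenvalues of a difference operator in two variables. We construct a family of quotients of factorials on which this operator satisfies a recursion with positive coefficients. A Selberg-type integral then shows that the left side of \eqref{A2formula} comes from a positive combination of members of the family.

\subsection{A recursion with positive coefficients}
Fix $\mu$, and let
$$\mathcal Z=\{(a,b)\in\RR^2:a+\mu_1\in\ZZ,\ b-\mu_1\in\ZZ\}.$$
For a function $u$ on $\mathcal Z$, put
$$Lu(a,b)=(a^2-ab+b^2)\,u(a,b)-u(a-1,b)-u(a,b-1).$$
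Given $\eta\in\Lambda_\mu$ and $p,q,l,h\in\NN_0$, consider the six integer-valued affine forms on $\mathcal Z$
\begin{align*}
A_1&=a+\eta_1,&B_1&=b-\eta_1+p+q+l,\\
A_2&=a+\eta_2+p+l,&B_2&=b-\eta_2+q+h,\\
A_3&=a+\eta_3+p+q+h,&B_3&=b-\eta_3 .
\end{align*}
With $C=a+b+p+q+l+h$, they satisfy
\begin{equation}\label{sums}
A_1+B_1=C-h,\qquad A_2+B_2=C,\qquad A_3+B_3=C-l .
\end{equation}
Define a function on $\mathcal Z$ by
$$\Psi=\Psi(\eta;p,q,l,h):=\frac{C!}{A_1!\,A_2!\,A_3!\,B_1!\,B_2!\,B_3!}$$
where all six forms are nonnegative, and by $\Psi=0$ elsewhere. We call $2p+2q+l+h$ the \emph{order} of $\Psi$.

The operator $L$ is the Toda Hamiltonian of $SL(3)$ in difference form. The functions of order $0$ are, up to normalization, Bump's coefficients of the fundamental Whittaker functions; see \cite{Bu,OC}. The case of order $0$ in the next lemma is the known recursion for these coefficients.

Write $\eta'=\eta-(1,-1,0)$ and $\eta''=\eta-(0,1,-1)$. Each of the following changes of the parameters $(\eta;p,q,l,h)$ lowers the indicated forms by $1$ and leaves the rest of the six forms unchanged:
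\begin{equation}\label{table}
\begin{array}{l|c}
\text{new parameters}&\text{forms lowered}\\ \hline
(\eta';\,p-1,\,q,\,l,\,h+1)&A_1\\
(\eta;\,p-1,\,q,\,l+1,\,h)&A_3\\
(\eta;\,p,\,q-1,\,l,\,h+1)&B_1\\
(\eta'';\,p,\,q-1,\,l+1,\,h)&B_3\\
(\eta';\,p,\,q,\,l-1,\,h)&A_1,\ B_2\\
(\eta'';\,p,\,q,\,l,\,h-1)&A_2,\ B_3
\end{array}
\end{equation}
We use a change only when the four new indices are nonnegative. Each change lowers the order by $1$. The first four replace $\Psi$ by $A_1\Psi$, $A_3\Psi$, $B_1\Psi$ and $B_3\Psi$, on all of $\mathcal Z$. Where $C\ge1$, the last two replace $\Psi$ by $A_1B_2\Psi/C$ and $A_2B_3\Psi/C$.

\begin{lem}\label{recursion}
For $\Psi=\Psi(\eta;p,q,l,h)$ we have
\begin{align*}
\bigl(H(\eta)-L\bigr)\Psi={}&p\,\Psi(\eta';p-1,q,l,h+1)+q\,\Psi(\eta'';p,q-1,l+1,h)\\
&+l\,\Psi(\eta';p,q,l-1,h)+h\,\Psi(\eta'';p,q,l,h-1),
\end{align*}
where terms with coefficient $0$ are omitted.
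\end{lem}

\begin{proof}
Since $\eta_1+\eta_2+\eta_3=0$, we have $\eta_1\eta_2+\eta_1\eta_3+\eta_2\eta_3=-H(\eta)$. Therefore
\begin{align}
Q:=a^2-ab+b^2-H(\eta)&=(a+\eta_1)(a+\eta_2)-(a+\eta_1)(b-\eta_3)+(b-\eta_2)(b-\eta_3)\notag\\
&=A_1A_2-A_1B_3+B_2B_3-(p+l)A_1-(q+h)B_3.\label{Q}
\end{align}
By \eqref{sums}, $A_3=C-l-B_3$, $B_1=C-h-A_1$ and $A_2+B_2=C$. Hence
$$A_1A_2A_3+B_1B_2B_3=C\,(A_1A_2-A_1B_3+B_2B_3)-lA_1A_2-hB_2B_3 .$$
Subtracting $C$ times \eqref{Q}, and using $A_2+B_2=C$ again, we find
\begin{equation}\label{poly}
A_1A_2A_3+B_1B_2B_3-CQ=C\,(pA_1+qB_3)+lA_1B_2+hA_2B_3 .
\end{equation}

Suppose first that all six forms are nonnegative at $(a,b)$ and that $C\ge1$. Then
$$\Psi(a-1,b)=\frac{A_1A_2A_3}C\,\Psi(a,b),\qquad\Psi(a,b-1)=\frac{B_1B_2B_3}C\,\Psi(a,b).$$
So the assertion at $(a,b)$ is \eqref{poly} multiplied by $\Psi(a,b)/C$.

If one of the six forms is negative, then every term in the assertion vanishes, because no form is ever raised. Finally, suppose that all six are nonnegative and $C=0$. By \eqref{sums} they are all zero, so $Q=0$ by \eqref{Q}. Each of the remaining terms lowers some form to $-1$, and therefore vanishes.
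\end{proof}

\subsection{From the recursion to divided differences}
Let $\mathcal V$ be the linear span of all the functions $\Psi(\eta;p,q,l,h)$. By Lemma \ref{recursion} it is invariant under $L$. For $u\in\mathcal V$ define
$$\ell(u):=\lim_{T\to\infty,\ T\in\NN}\frac{(T!)^6}{(2T)!}\,u(T-\mu_1,T+\mu_1).$$
To see that the limit exists, take $u=\Psi(\eta;p,q,l,h)$ and put $n_0=p+q+l+h$. At the point $(T-\mu_1,T+\mu_1)$, each of the six forms is $T$ plus a fixed integer. Also $C=2T+n_0$, and by \eqref{sums} the sum of the six forms is $6T+3n_0-l-h$. Since $(T+j)!\sim T!\,T^j$ for fixed $j\in\ZZ$, the expression under the limit is asymptotic to $2^{n_0}T^{-(2p+2q+l+h)}$. Thus $\ell$ is a linear functional on $\mathcal V$, and
\begin{equation}\label{ell}
\ell(\Psi)=\begin{cases}1,&\text{if $\Psi$ has order }0,\\0,&\text{if $\Psi$ has positive order.}\end{cases}
\end{equation}

\begin{lem}\label{chains}
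Let $\Psi=\Psi(\eta;p,q,l,h)$ have order $n$. There are finitely many weights $w_j>0$ and nodes $v_{j,0},\dots,v_{j,n}\ge0$ such that, for every polynomial $F$,
$$\ell\bigl(F(L)\Psi\bigr)=(-1)^n\sum_jw_j\,F[v_{j,0},\dots,v_{j,n}].$$
If $n=0$, then $\ell(F(L)\Psi)=F(H(\eta))$.
\end{lem}

\begin{proof}
Put $v_0=H(\eta)\ge0$. If $n=0$, then $L\Psi=v_0\Psi$ by Lemma \ref{recursion}, and the assertion follows from \eqref{ell}. Let $n\ge1$, and write $F(v)=F(v_0)+(v-v_0)\widetilde F(v)$. Since $\ell(\Psi)=0$,
$$\ell\bigl(F(L)\Psi\bigr)=-\ell\bigl(\widetilde F(L)(v_0-L)\Psi\bigr).$$
By Lemma \ref{recursion}, $(v_0-L)\Psi$ is a positive combination of members of the family of order $n-1$. We conclude by induction, since $\widetilde F[v_1,\dots,v_n]=F[v_0,v_1,\dots,v_n]$.
\end{proof}

\subsection{Evaluation and decomposition of the sum}
We now consider the function
$$u_\mu:=\sum_\eta c_\eta\,\Psi(\eta;0,0,0,0)\in\mathcal V .$$

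\begin{lem}\label{evaluation}
There is a constant $\gamma_k>0$ such that, on $\mathcal Z$,
$$u_\mu=\gamma_k\,(a+b+1)(a+b+2)\cdots(a+b+k)\;\Psi(\mu+2\rho;k,k,0,0).$$
\end{lem}

\begin{proof}
Fix $(a,b)\in\mathcal Z$, and put $N=a+b\in\ZZ$ and $\kappa=\mu+(a,a,a)\in\ZZ^3$. The forms belonging to $\Psi(\mu+2\rho;k,k,0,0)$ are
\begin{equation}\label{forms}
A_i=\kappa_i+(3-i)k,\qquad B_i=N-\kappa_i+(i-1)k,\qquad C=N+2k .
\end{equation}
If $N<0$, then $u_\mu(a,b)=0$ by \eqref{sums}. The right side also vanishes, since $A_3+B_1=N+\kappa_3-\kappa_1<0$ in \eqref{forms}.

Let $N\ge0$. Then
$$\Psi(\eta;0,0,0,0)(a,b)=\frac1{(N!)^2}\prod_{i=1}^3\binom N{a+\eta_i}.$$
By \eqref{coeff}, \eqref{jack} and homogeneity, we have the identity of Laurent polynomials
$$4^{-3k}R_\kappa(z)\prod_{i\ne j}(1-z_i/z_j)^k=\sum_\eta c_\eta\,z_1^{a+\eta_1}z_2^{a+\eta_2}z_3^{a+\eta_3}.$$
Multiply it by $\prod_i(1+z_i^{-1})^N$ and take the constant term. The right side gives $(N!)^2u_\mu(a,b)$, and the left side is evaluated by \eqref{MKK2}. With $A_i$ and $B_i$ as in \eqref{forms}, we obtain
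$$u_\mu(a,b)=\gamma_k\,\frac{(N+k)!}{N!}\cdot\frac{(N+2k)!}{\prod_{i=1}^3A_i!\,B_i!},\qquad\gamma_k=\frac{(2k)!\,(3k)!}{4^{3k}(k!)^2},$$
where $1/n!=0$ for negative integers $n$. This is the assertion.
\end{proof}

The function $\Psi(\mu+2\rho;k,k,0,0)$ has order $4k$. We show next that each of the $k$ linear factors in Lemma \ref{evaluation} lowers the order by one and keeps the coefficients positive.

\begin{lem}\label{decomposition}
The function $u_\mu$ is a positive combination of functions $\Psi(\eta;p,q,l,h)$ of order $3k$.
\end{lem}

\begin{proof}
For $i,j,t\in\NN_0$ with $i+j+t\le k$, put
$$\Psi_{i,j,t}:=\Psi\bigl(\mu+2\rho-i(1,-1,0);\ k-i-j,\ k-t,\ j,\ i+t\bigr).$$
This function has order $4k-(i+j+t)$, and three of its forms are
$$A_1=a+\mu_1+2k-i,\qquad A_3=a+\mu_3-j,\qquad B_1=b-\mu_1-t .$$
Let $n=i+j+t<k$. The first three rows of \eqref{table} give
$$A_1\Psi_{i,j,t}=\Psi_{i+1,j,t},\qquad A_3\Psi_{i,j,t}=\Psi_{i,j+1,t},\qquad B_1\Psi_{i,j,t}=\Psi_{i,j,t+1}.$$
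Since $\mu_1\ge\mu_3$ and $i<k$, the number
$$\vartheta=\frac{\mu_1-\mu_3+k-i}{\mu_1-\mu_3+2k-i+j}$$
lies in $(0,1)$. Its denominator is $A_1-A_3$, so
$$\vartheta A_1+(1-\vartheta)A_3+B_1=A_3+(\mu_1-\mu_3+k-i)+B_1=a+b+k-n .$$
Consequently
$$(a+b+k-n)\,\Psi_{i,j,t}=\vartheta\,\Psi_{i+1,j,t}+(1-\vartheta)\,\Psi_{i,j+1,t}+\Psi_{i,j,t+1}.$$
Start from $\Psi_{0,0,0}=\Psi(\mu+2\rho;k,k,0,0)$ and apply this identity for $n=0,1,\dots,k-1$. By Lemma \ref{evaluation}, $u_\mu$ is a positive combination of the $\Psi_{i,j,t}$ with $i+j+t=k$. These have order $3k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA2}]
Let $F$ be a polynomial. By the definition of $u_\mu$ and the case $n=0$ of Lemma \ref{chains},
$$\ell\bigl(F(L)u_\mu\bigr)=\sum_\eta c_\eta F\bigl(H(\eta)\bigr).$$
By Lemma \ref{decomposition} and the case $n=3k$ of Lemma \ref{chains}, the same quantity has the form of the right side of \eqref{A2formula}, with weights and nodes independent of $F$. For entire $F$, apply this to its Taylor polynomials and pass to the limit using \eqref{HG}.
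\end{proof}

\begin{rem}\label{open}
The space $SU(2n)/Sp(n)$ has root system $A_{n-1}$ and multiplicity $4$. By Lemmas \ref{bochner} and \ref{criterion} and by \eqref{sum}, it has the inheritance property if and only if $s^{-n(n-1)}\sum_\eta c_\eta e^{-s|\eta|^2}$ is completely monotone for every $\mu$. The argument above depends on the product form of the Whittaker coefficients of $SL(3)$. We do not know a substitute for $n\ge4$.
\end{rem}

\appendix
\section{Some useful results about Jack polynomials}\label{app}

Let $k\in\NN$. For a partition $\kappa=(\kappa_1,\kappa_2,\kappa_3)$, let $P_\kappa(z_1,z_2,z_3)$ be the Jack polynomial with parameter $1/k$ \cite[Chapter VI, \S10]{Ma}, and put $R_\kappa=P_\kappa/P_\kappa(1,1,1)$. The relation $R_{\kappa+(1,1,1)}=z_1z_2z_3R_\kappa$ extends the definition to all nonincreasing $\kappa\in\ZZ^3$. For a Laurent polynomial $f$, write
$$\langle f\rangle_k:=\CT\Bigl[f(z)\prod_{i\ne j}(1-z_i/z_j)^k\Bigr],$$
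where $\CT$ denotes the constant term.

\begin{enumerate}[\rm(i)]
\item \cite[Chapter VI, \S10]{Ma} Each $R_\kappa$ is homogeneous of degree $\kappa_1+\kappa_2+\kappa_3$. Those with $\kappa_3\ge0$ form a basis of the symmetric polynomials. Moreover $\langle R_\kappa(z)R_\nu(z^{-1})\rangle_k=0$ for $\kappa\ne\nu$.

\item \cite{BO,HS} On $z_1z_2z_3=1$, the $R_\kappa$ are the normalized Heckman--Opdam polynomials of type $A_2$. For $k=1,2,4$ they are the spherical functions of $SU(3)$, $SU(6)/Sp(3)$ and $E_6/F_4$, as in \eqref{jack}.

\item The integral of Kadell and Kaneko \cite{Kad,Kan}, in its trigonometric form \cite[Chapter 12]{Fo}, contains the following special case. For a partition $\kappa$ and $N\in\NN_0$,
\begin{equation}\label{MKK}
\Bigl\langle R_\kappa(z)\prod_{i=1}^3(1+z_i^{-1})^N\Bigr\rangle_k=\frac{(3k)!}{(k!)^3}\prod_{i=1}^3\frac{(-1)^{\kappa_i}\bigl(-N-(i-1)k\bigr)_{\kappa_i}}{\bigl(1+(3-i)k\bigr)_{\kappa_i}},
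\end{equation}
where $(x)_n=x(x+1)\cdots(x+n-1)$. With $1/n!=0$ for negative integers $n$, this reads
\begin{equation}\label{MKK2}
\Bigl\langle R_\kappa(z)\prod_{i=1}^3(1+z_i^{-1})^N\Bigr\rangle_k=\frac{(2k)!\,(3k)!}{(k!)^2}\prod_{i=1}^3\frac{\bigl(N+(i-1)k\bigr)!}{\bigl(\kappa_i+(3-i)k\bigr)!\,\bigl(N-\kappa_i+(i-1)k\bigr)!}.
\end{equation}
Formula \eqref{MKK2} holds for every nonincreasing $\kappa\in\ZZ^3$. Indeed, if $\kappa_3<0$, the right side is zero, and the left side is zero by (i).
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BCX} R. K. Beatson, W. zu Castell and Y. Xu, A P\'olya criterion for (strict) positive-definiteness on the sphere, \emph{IMA J. Numer. Anal.} 34 (2014), 550--568.

\bibitem{BO} R. J. Beerends and E. M. Opdam, Certain hypergeometric series related to the root system $BC$, \emph{Trans. Amer. Math. Soc.} 339 (1993), 581--609.

\bibitem{dB} C. de Boor, Divided differences, \emph{Surv. Approx. Theory} 1 (2005), 46--69.

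\bibitem{Bu} D. Bump, \emph{Automorphic Forms on $GL(3,\RR)$}, Lecture Notes in Math. 1083, Springer, 1984.

\bibitem{DW} A. H. Dooley and N. J. Wildberger, Harmonic analysis and the global exponential map for compact Lie groups, \emph{Funct. Anal. Appl.} 27 (1993), 21--27.

\bibitem{FG} H. Feng and Y. Ge, Isotropic positive definite functions on spheres, arXiv:2604.11187.

\bibitem{Fo} P. J. Forrester, \emph{Log-Gases and Random Matrices}, Princeton University Press, 2010.

\bibitem{Ga} G. Gasper, Positive integrals of Bessel functions, \emph{SIAM J. Math. Anal.} 6 (1975), 868--881.

\bibitem{Ge} Y. Ge, Isotropic positive definite functions on spheres: even-dimensional Gneiting's problem, arXiv:2608.22173.

\bibitem{Gn} T. Gneiting, Strictly and non-strictly positive definite functions on spheres, \emph{Bernoulli} 19 (2013), 1327--1349.

\bibitem{HS} G. Heckman and H. Schlichtkrull, \emph{Harmonic Analysis and Special Functions on Symmetric Spaces}, Academic Press, 1994.

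\bibitem{He1} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem{He2} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem{HZ} W. Huang and H. Zhang, Exact-support counterexamples to Euclidean-to-spherical transfer of positive definiteness in even dimensions, arXiv:2608.25639.

\bibitem{Kad} K. W. J. Kadell, The Selberg--Jack symmetric functions, \emph{Adv. Math.} 130 (1997), 33--102.

\bibitem{Kan} J. Kaneko, Selberg integrals and hypergeometric functions associated with Jack polynomials, \emph{SIAM J. Math. Anal.} 24 (1993), 1086--1110.

\bibitem{Lu} T. Lu, Strictly positive definite functions on spheres, \emph{J. Approx. Theory} 306 (2025), 106120.

\bibitem{LM} T. Lu and C. Ma, Isotropic covariance matrix functions on compact two-point homogeneous spaces, \emph{J. Theoret. Probab.} 33 (2020), 1630--1656.

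\bibitem{Ma} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{NM} Z. Nie and C. Ma, Isotropic positive definite functions on spheres generated from those in Euclidean spaces, \emph{Proc. Amer. Math. Soc.} 147 (2019), 3047--3056.

\bibitem{OC} N. O'Connell, Discrete Whittaker processes, arXiv:2211.05718.

\bibitem{Sch} I. J. Schoenberg, Positive definite functions on spheres, \emph{Duke Math. J.} 9 (1942), 96--108.

\bibitem{Ta} M. Takeuchi, \emph{Modern Spherical Functions}, Transl. Math. Monogr. 135, Amer. Math. Soc., 1994.

\bibitem{Wen} H. Wendland, \emph{Scattered Data Approximation}, Cambridge University Press, 2005.

\bibitem{Wi} D. V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

\end{thebibliography}

\end{document}
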